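\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\begin{document}
\title{Finite speed of propagation, confinement and stabilization\\
in thin-film equations with prescribed nonzero contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the lubrication model for a partially wetting liquid,
\[
 \left\{\begin{array}{ll}
 h_t+\big(f(h)h_{xxx}\big)_x=0 \quad & \mbox{in } \{h>0\},\\[1mm]
 |h_x|=1 & \mbox{on } \partial\{h>0\},
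 \end{array}\right. \qquad\qquad (\star)
\]
on the real line, with $f(h)$ comparable to $h^n$ for some $n\in[1,3)$. This range covers Hele-Shaw flow and Navier slip.

Every weak solution of $(\star)$ with finite energy, finite dissipation and compactly supported initial data is shown to have finite speed of propagation. If the total dissipation is finite and the energy is bounded, then the support remains in a fixed bounded interval for all times, and the solution converges uniformly to a single configuration of parabolic drops. The data may be large, and the film may consist of infinitely many drops which split and merge.

The proof replaces each slowly dissipating drop by an equilibrium drop placed at a weighted center, and bounds the variation in time of the resulting configuration by the dissipation. An example shows that finite speed of propagation fails if the contact slopes are only required to be close to $1$.

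\medskip\noindent
{\bf Key words:} thin-film equation; partial wetting; finite speed of propagation; large time behavior\\
{\bf MSC 2020:} 35R35 (primary); 35K65, 35K25, 35B40, 76A20 (secondary)
\end{abstract}

\section{Introduction}
This paper deals with the free boundary problem
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 h_t+\big(f(h)h_{xxx}\big)_x=0 \qquad & \mbox{in } \{h>0\},\\[1mm]
 |h_x|=1 & \mbox{on } \partial\{h>0\},\\[1mm]
 h(x,0)=h_0(x), & x\in\R,
 \end{array}\right.
\end{equation}
with no flux of mass through $\partial\{h>0\}$, and with nonnegative, compactly supported $h_0\not\equiv0$. The unknown $h=h(x,t)$ is the height of a viscous film which moves on a solid under the action of surface tension. The second line is Young's law for a partially wetting liquid, the equilibrium slope being normalized to $1$. We assume throughout that, with some $n\in[1,3)$ and $L\ge1$,
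\begin{equation}\label{f}
 f\in C^1((0,\infty)),\qquad L^{-1}r^n\le f(r)\le Lr^n
 \quad\mbox{and}\quad |f'(r)|\le Lr^{n-1}\qquad\mbox{for all } r>0.
\end{equation}
The choice $f(r)=r$ describes flow in a Hele-Shaw cell, and $f(r)=r^2$ describes Navier slip. Since only the values of $f$ on the range of $h$ matter, the full Navier mobility $r^3+br^2$, $b>0$, is covered as well, with $L$ depending on $b$ and $\sup h$.

For complete wetting, where $h_x=0$ on $\partial\{h>0\}$, there is an extensive qualitative theory based on the existence results in \cite{BF}, \cite{BBD} and \cite{BP}. In particular, finite speed of propagation was proved by Bernis for $0<n<2$ (\cite{B1}), and by Bernis and by Hulshof and Shishkov for $2\le n<3$ (\cite{B2}, \cite{HS}); see \cite{BDGG} and \cite{G} for higher dimensions. For $n\ge3$ contact lines are expected not to move at all. This is known for $n\ge4$ (\cite{BBD}), and was recently proved for limits of positive solutions when $3\le n<4$ (\cite{KRV}).

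For partial wetting, the literature has concentrated on existence and on perturbative regimes. When $f(r)=r$, Otto constructed global weak solutions for large data which attain the prescribed angle at almost every time (\cite{O}). For more general mobilities, global solutions which satisfy Young's law in weaker senses were obtained in \cite{BGK} and \cite{M}. Regular solutions exist near a wedge or for short times (\cite{K1}, \cite{K2}, \cite{De}), and relaxation to equilibrium has been established for $f(r)=r$ and data close to a steady state (\cite{E}, \cite{MMT}). We know of no result which bounds the support of large weak solutions of (\ref{0}), or which shows that they converge as $t\to\infty$.

{\bf Propagation by small drops.} \quad
The proofs for complete wetting rest on local entropy estimates or on Bernis' inequalities (\cite{B3}). These involve quantities such as $\int h^{n-4}h_x^6$, which are infinite as soon as one contact angle is nonzero. This reflects a real difficulty. A drop of diameter $\ell$ with slopes of order one has natural velocity $\ell^{n-3}$, and moving it at speed $v$ dissipates energy only at the rate $v^2\ell^{3-n}$. Finite dissipation therefore does not prevent tiny drops from travelling arbitrarily fast. Moreover, a weak solution may contain infinitely many drops, and nothing is known about the times at which they split or merge.

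We shall work with the following concept, in which $P(t):=\{x\in\R \mid h(x,t)>0\}$.

\begin{defi}\label{def}
Let $T\in(0,\infty]$. A nonnegative $h\in C^0(\R\times[0,T))$ with $h(\cdot,0)=h_0$ is a {\em weak solution} of (\ref{0}) in $[0,T)$ if
\begin{itemize}
\item[(i)] $E(t):=\frac12\int_\R h_x^2(\cdot,t)+\frac12|P(t)|$ belongs to $L^\infty_{loc}([0,T))$;
\item[(ii)] $h(\cdot,t)\in H^3_{loc}(P(t))$ for a.e.~$t$, and $D(t):=\int_{P(t)}f(h)h_{xxx}^2$ belongs to $L^1_{loc}([0,T))$;
\item[(iii)] $h_t+J_x=0$ in ${\mathcal D}'(\R\times(0,T))$, where $J:=f(h)h_{xxx}$ in $\{h>0\}$ and $J:=0$ elsewhere;
\item[(iv)] for a.e.~$t$, each component $(x_-,x_+)$ of $P(t)$ satisfies $h_x(x,t)\to1$ as $x\searrow x_-$ and $h_x(x,t)\to-1$ as $x\nearrow x_+$.
\end{itemize}
\end{defi}

No entropy inequality, energy inequality or regularity of the free boundary is required. For $f(r)=r$ this is the type of solution studied in \cite{O}. We do not address existence here, and our results apply to the solutions from \cite{BGK} and \cite{M} only insofar as these satisfy (iv).

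{\bf Finite speed of propagation. Main results I.} \quad
Our first result bounds the expansion of the support in terms of the energy dissipated so far.

\begin{theo}\label{theo1}
Assume (\ref{f}). Then there exists $C=C(n,L)>0$ with the following property. Let $h$ be a weak solution of (\ref{0}) in $[0,T)$ with ${\rm supp}\,h_0\subset[y_-,y_+]$, and write $m:=\int_\R h_0$ and $S(t):=\int_0^tD$. Then
\[
 {\rm supp}\,h(\cdot,t)\subset[y_--\varrho(t),\,y_++\varrho(t)]\qquad\mbox{for all } t\in(0,T),
\]
where
\begin{equation}\label{rho}
 \varrho(t):=C S(t)+C\min\Big\{\big(tS(t)\big)^{\frac1{5-n}}\,,\,\sqrt m\Big\}.
\end{equation}
\end{theo}

Thus $\varrho(t)\to0$ as $t\searrow0$. For $f(r)=r^n$, the estimate is invariant under the scaling $h\mapsto\lambda^{-1}h(\lambda x,\lambda^{4-n}t)$ of (\ref{0}). Condition (iv) cannot be replaced by an approximate version:

\begin{prop}\label{prop}
Let $f(r)=r^n$ with $n\in[1,3)$, and let $\sigma>0$. Then there exists a nonnegative $h\in C^0(\R\times[0,\infty))$ which satisfies (i)--(iii) and for which all limits in (iv) exist and differ from $\pm1$ by at most $\sigma$, such that ${\rm supp}\,h(\cdot,0)$ is compact but ${\rm supp}\,h(\cdot,t)$ is unbounded for every $t>0$.
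\end{prop}

{\bf Confinement and large time behavior. Main results II.} \quad
The steady states of (\ref{0}) form an infinite-dimensional family, because the masses and positions of the drops are free. Finiteness of $\int_0^\infty D$ only says that velocities are square integrable in time, which by itself would allow a solution to drift along this family forever. The estimate behind Theorem \ref{theo1} excludes such a drift.

\begin{theo}\label{theo2}
Assume (\ref{f}), and let $h$ be a weak solution of (\ref{0}) in $[0,\infty)$ with $E\in L^\infty((0,\infty))$ and $D\in L^1((0,\infty))$. Then $\bigcup_{t\ge0}{\rm supp}\,h(\cdot,t)$ is bounded. Moreover, there is an at most countable family of pairwise disjoint intervals $(y_j-r_j,y_j+r_j)$ such that
\[
 h(x,t)\to h_\infty(x):=\sum_j\frac{\big(r_j^2-(x-y_j)^2\big)_+}{2r_j}
 \qquad\mbox{uniformly in $x\in\R$ as } t\to\infty.
\]
\end{theo}

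The hypotheses hold whenever $h$ satisfies the energy inequality $E(t)+S(t)\le E(0)<\infty$. Since $\sqrt m\le2E(0)$, the film then never gets further than $C(n,L)E(0)$ from $[y_-,y_+]$.

{\bf Outline of the argument.} \quad
Young's law implies the force balance $\int hh_{xxx}=0$ on each drop. For a drop close to equilibrium, this shows that a suitably weighted center moves with speed $O(D)$, rather than $O(\sqrt D)$, uniformly in the size of the drop (Lemma \ref{drift}). The weight is $h/f(h)$, which is familiar from formal descriptions of droplet migration (\cite{GW}, \cite{GORS}). For $f(r)=r$ the center is the center of mass.

We work in mass coordinates, which are closely related to the transport viewpoint of \cite{O}, and consider the leftmost portion of the liquid with mass of order $M$. When $D$ is large relative to this scale, the mean speed of this portion is $O(D)$ anyway. At all other times its drops are close to equilibrium. The main step is to compare any two times of the latter kind without knowing what has happened to the drops in between (Lemmas \ref{match} and \ref{lip}). The outcome is an estimate for $\int(y-x)_+h\,dx$ which is linear in the mass involved and in the dissipation (Lemma \ref{key}). A barrier argument then yields Theorem \ref{theo1}.

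\section{Mass coordinates. Pointwise consequences of finite dissipation}
We fix a weak solution $h$. The notation $A\ls B$ means $A\le CB$ with $C=C(n,L)$, and $A\simeq B$ means $A\ls B\ls A$. Unless stated otherwise, all constants depend only on $n$ and $L$. We call $t$ {\em admissible} if $E(t)$ and $D(t)$ are defined and finite and the property in (iv) holds. Almost every $t$ is admissible.

By (i), $h$ is bounded in $L^1(\R)\cap L^\infty(\R)$, locally uniformly in time. Hence $J\in L^1(\R\times(0,t))$ for $t<T$. Using spatial cut-off functions in (iii), we see that $\int_\R h(\cdot,t)=m$ for all $t$, and that the continuous function $\cM(x,t):=\int_{-\infty}^xh(\cdot,t)$ satisfies $\cM_t=-J$. For $\mu\in(0,m)$ we let
\[
 X(\mu,t):=\inf\{x\mid\cM(x,t)\ge\mu\},\qquad H(\mu,t):=h(X(\mu,t),t),\qquad V(\mu,t):=\frac Jh\big(X(\mu,t),t\big),
\]
and we put $H(0,t):=H(m,t):=0$. The nondecreasing map $X(\cdot,t)$ pushes Lebesgue measure forward to $h(x,t)dx$, so $V$ is defined almost everywhere. We often suppress one of the two arguments.

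Each component of $P(t)$ corresponds to an open interval $I\subset(0,m)$, which we call a {\em drop} at time $t$. On a drop,
\begin{equation}\label{XH}
 X_\mu=\frac1H\qquad\mbox{and}\qquad (H^2)_\mu=2h_x(X).
\end{equation}
The complement $Z(t)=\{H(\cdot,t)=0\}$ of the drops is a closed null set containing $0$ and $m$. With $\psi(r):=r/f(r)\simeq r^{1-n}$, we finally write
\[
 D_A(t):=\int_A\psi(H)V^2\,d\mu\qquad\mbox{for } A\subset[0,m],
\]
so that $D_{[0,m]}=D$. The first lemma is standard. We include its proof because $X$ may have jumps.

\begin{lem}\label{lag}
We have $X\in H^1_{loc}([0,T);L^2((0,m)))$ and $X_t=V$.
\end{lem}
\begin{proof}
Let $\varphi\in C_0^\infty((0,m))$ and $\Phi(\mu):=\int_0^\mu\varphi$. By Fubini's theorem, for $0\le s<t<T$,
\[
 \int_0^m\varphi\,\big(X(t)-X(s)\big)=\int_\R\big(\Phi(\cM(x,s))-\Phi(\cM(x,t))\big)dx
 =\int_s^t\int_\R\varphi(\cM)J=\int_s^t\int_0^m\varphi V.
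\]
The claim follows because $X(\cdot,0)$ is bounded and $\int_0^mV^2\ls\|h(\cdot,t)\|_{L^\infty}^{n-1}D$.
\end{proof}

The following pointwise bound will take the place of Bernis' inequalities.

\begin{lem}\label{slope}
At each admissible time, $h_x^2\le1+C\big(Dh^{3-n}\big)^{2/5}$ in $P(t)$.
\end{lem}
\begin{proof}
Let $x_0\in P(t)$ with $k:=h_{xx}(x_0)>0$, and let $r:=h(x_0)$. After a reflection we may assume that $h_x(x_0)\ge0$. To the right of $x_0$ we have $h\ge r+\frac k4(x-x_0)^2$ as long as $h_{xx}\ge\frac k2$. Since the components of $P(t)$ are bounded, $h_{xx}$ must reach the value $\frac k2$. Therefore
\[
 \frac{k^2}4\ls D\int_0^\infty\Big(r+\frac k4z^2\Big)^{-n}dz\ls D\,r^{\frac12-n}k^{-\frac12}.
\]
Thus $h_{xx}\ls D^{2/5}h^{(1-2n)/5}$ in $P(t)$. Given a point with $h_x>0$, we multiply this by $h_x$ and integrate from the nearest point on the left at which $h_x=0$ or $h=0$. At that point $h_x^2\le1$ by (iv). As $\frac{1-2n}5>-1$, the claim follows. Points with $h_x<0$ are treated symmetrically.
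\end{proof}

This controls the velocity of any portion of the liquid which contains a point of small height. For $M>0$ we abbreviate
\[
 A_M:=[0,\min\{4M,m\}]\qquad\mbox{and}\qquad \Gamma_M(t):=D(t)+M^{\frac{n-3}4}\sqrt{D(t)}.
\]

\begin{lem}\label{vel}
Let $t$ be admissible, let $b>0$, and let $A\subset[0,m]$ be a compact interval with $|A|\le b^2$ and $\inf_AH\le4b$. Then
\begin{equation}\label{vel1}
 \sup_AH\ls b\big(1+Db^{3-n}\big)^{\frac1{n+7}}\qquad\mbox{and}\qquad
 \|V\|_{L^2(A)}\ls b^{\frac{n-1}2}\sqrt{D_A}+bD.
\end{equation}
In particular, for all $M>0$ and $0\le s<t<T$,
\begin{equation}\label{vel2}
 \|X(t)-X(s)\|_{L^1(A_M)}\ls M\int_s^t\Gamma_M.
\end{equation}
\end{lem}
\begin{proof}
Let $z:=b^{-1}\sup_AH$ and $d:=Db^{3-n}$. Since $H$ tends to zero at the ends of each drop, (\ref{XH}) and Lemma \ref{slope} give $z^2\ls1+d^{1/5}z^{(3-n)/5}$. This proves the first inequality. Consequently
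\[
 \|V\|_{L^2(A)}\ls(zb)^{\frac{n-1}2}\sqrt{D_A}\ls b^{\frac{n-1}2}(1+\sqrt d)\sqrt{D_A},
\]
which proves the second. For (\ref{vel2}) we take $A=A_M$ and $b=2\sqrt M$ and use Lemma \ref{lag}.
\end{proof}

We next describe the shape of the drops when $D$ is small. Let $p(x):=(r^2-x^2)/(2r)$, $|x|\le r:=\sqrt{3/2}$, be the equilibrium drop of unit mass. Let $\xi:[0,1]\to[-r,r]$ be the inverse of $x\mapsto\int_{-r}^xp$, and let $g:=p\circ\xi$. Then
\begin{equation}\label{g}
 \xi(1-\theta)=-\xi(\theta),\qquad \xi'=\frac1g,\qquad |(g^2)'|\le2,\qquad g^2(\theta)\simeq\min\{\theta,1-\theta\}.
\end{equation}

\begin{lem}\label{shape}
There exists $\delta_0>0$ with the following property. Let $t$ be admissible, let $I=(\alpha,\alpha+\ell^2)$ be a drop, and let $\eta>0$ satisfy $D\eta^{3-n}\le\delta_0^2$. Then
\begin{equation}\label{force}
 \int_I\psi(H)V\,d\mu=0,
\end{equation}
and one of the following alternatives holds.
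\begin{itemize}
\item[(a)] $H$ attains the value $\eta$ in $I$, and $\mu-\alpha\ls H^2(\mu)$ for all $\mu\in I$ up to the first such point.
\item[(b)] $H<\eta$ in $I$, and
\begin{equation}\label{close}
 \Big|\frac{H(\alpha+\theta\ell^2)}{\ell g(\theta)}-1\Big|\le C\sqrt{D\ell^{3-n}}\le\frac12\qquad\mbox{for all }\theta\in(0,1).
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
On the corresponding component $(x_-,x_+)$ let $K:=hh_{xx}+\frac12(1-h_x^2)$, so that $K_x=hh_{xxx}$. For each subinterval $U$,
\begin{equation}\label{Kx}
 \int_U|K_x|\ls\sqrt D\,\Big(\int_Uh^{2-n}\Big)^{1/2},
\end{equation}
and this is finite by (iv) because $n<3$. Hence $K$ has limits at $x_\pm$. These vanish, for otherwise $h_x$ would diverge logarithmically. Thus $\int hh_{xxx}=0$, which is (\ref{force}).

Next, $\big(\frac{1-h_x^2}h\big)_x=-\frac{2Kh_x}{h^2}$. Suppose that $h$ is monotone between $y$ and $x$, that $h(y)\le h(x)$, and that $|K|\le k$ between these points. An integration then shows that
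\begin{equation}\label{ode}
 \Big|h_x^2(y)-\Big(1-\frac{h(y)}{h(x)}\Big)-\frac{h(y)}{h(x)}h_x^2(x)\Big|\le2k\Big(1-\frac{h(y)}{h(x)}\Big).
\end{equation}
Let $x_1>x_-$ be the first point at which $h_x=0$ or $h=\eta$. If $x\le x_1$ and $|K|\le\frac14$ on $(x_-,x)$, then (\ref{ode}) gives $h_x^2\ge\frac12(1-h/h(x))$ there. Using $h$ as the variable of integration, we obtain
\begin{equation}\label{branch}
 \int_{x_-}^xh^{2-n}\ls h^{3-n}(x)\qquad\mbox{and}\qquad\int_{x_-}^xh\ls h^2(x).
\end{equation}
By (\ref{Kx}), $|K|\le C\sqrt{Dh^{3-n}(x)}\le\frac18$ on $(x_-,x)$ if $\delta_0$ is small. By continuity, these estimates therefore hold up to $x_1$. If $h(x_1)=\eta$, we have obtained (a).

Otherwise $h_*:=h(x_1)<\eta$, $h_x(x_1)=0$ and $h_{xx}(x_1)<0$. Let $(x_1,x_2)$ be the maximal interval on which $h>0$, $h_x<0$ and $|K|<\frac14$. There (\ref{ode}) with $x=x_1$ gives $h_x^2\ge\frac12(1-h/h_*)$. As before, $|K|\le C\delta\le\frac18$, where $\delta:=\sqrt{Dh_*^{3-n}}$. Hence $x_2=x_+$, and
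\[
 h_x^2=(1+O(\delta))(1-h/h_*)\qquad\mbox{on }(x_-,x_+).
\]
On either branch, the mass between the contact point and the point of height $zh_*$ thus equals $(1+O(\delta))h_*^2\int_0^zu(1-u)^{-1/2}du$. For $p$ the same formula holds without error. Taking $z=1$, we find $h_*=(1+O(\delta))\ell g(\frac12)$.

Given $\theta$, let $\theta'$ be the point on the corresponding branch of $g$ with $g(\theta')/g(\frac12)=H(\alpha+\theta\ell^2)/h_*$. The mass formula shows that $|\theta-\theta'|\ls\delta\min\{\theta',1-\theta'\}$. By (\ref{g}), $g(\theta')=(1+O(\delta))g(\theta)$, and (\ref{close}) follows for small $\delta_0$.
\end{proof}

\section{Analysis of (\ref{0}): Weighted centers of drops and their displacement}
In this section $M>0$ is fixed. With a small constant $\delta_1>0$, we call $t$ {\em quiet} if it is admissible and
\[
 D(t)\le\delta_1^2M^{\frac{n-3}2}.
\]
By definition,
\begin{equation}\label{loud}
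 \Gamma_M\ls D\qquad\mbox{at almost every time which is not quiet.}
\end{equation}
The constant $\delta_1$ is fixed by the next lemma.

\begin{lem}\label{geo}
If $\delta_1$ is small enough, then at each quiet time $t$,
\begin{equation}\label{G}
 |H^2(\mu)-H^2(\mu')|\le4|\mu-\mu'|\quad\mbox{and}\quad{\rm dist}(\mu,Z(t))\ls H^2(\mu)\qquad\mbox{for all }\mu,\mu'\in A_M,
\end{equation}
and every drop contained in $A_M$ satisfies (\ref{close}).
\end{lem}
\begin{proof}
By (\ref{vel1}), $H\ls\sqrt M$ on $A_M$. For small $\delta_1$, Lemma \ref{slope} gives $|h_x(X)|\le2$ there. This proves the first inequality, and shows that $H\le4\sqrt M$ on $A_M$. The remaining claims follow from Lemma \ref{shape} with $\eta:=5\sqrt M$.
\end{proof}

For $\ell>0$ we introduce the probability density
\[
 w_\ell(\theta):=\frac{\psi(\ell g(\theta))}{\int_0^1\psi(\ell g)},\qquad\theta\in(0,1).
\]
It is symmetric about $\frac12$. Since $|\psi'(r)|\ls\psi(r)/r$ by (\ref{f}), we have
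\begin{equation}\label{w}
 w_\ell(\theta)\simeq\min\{\theta,1-\theta\}^{\frac{1-n}2},\qquad\mbox{and}\qquad
 |w_{\wt\ell}-w_\ell|\ls\frac{|\wt\ell-\ell|}\ell\,w_\ell\quad\mbox{if }\tfrac\ell2\le\wt\ell\le2\ell.
\end{equation}
Let $t$ be quiet, and let $I=(\alpha,\beta)\subset A_M$ be a drop with $\beta-\alpha=\ell^2$. We define its {\em center} by
\[
 Y_I:=\int_0^1w_\ell(\theta)X(\alpha+\theta\ell^2,t)\,d\theta.
\]
By (\ref{XH}), (\ref{g}) and (\ref{close}), the function $\theta\mapsto X(\alpha+\theta\ell^2)-\ell\xi(\theta)$ has oscillation at most $C\ell\sqrt{D\ell^{3-n}}$. Its mean with respect to $w_\ell$ is $Y_I$. Therefore
\begin{equation}\label{dev}
 \big|Y_I+\ell\xi(\theta)-X(\alpha+\theta\ell^2)\big|\ls\ell\sqrt{D\ell^{3-n}}\ls\ell.
\end{equation}
The reason for choosing this weight is the following cancellation.

\begin{lem}\label{drift}
In the situation just described, $\ \big|\int_0^1w_\ell(\theta)V(\alpha+\theta\ell^2,t)\,d\theta\big|\ls D(t)$.
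\end{lem}
\begin{proof}
By (\ref{close}), $|\psi(\ell g)-\psi(H)|\ls\sqrt{D\ell^{3-n}}\,\psi(H)$ and $\int_I\psi(H)\ls\ell^{3-n}$. In view of (\ref{force}), the expression in question is thus bounded by a multiple of
\[
 \ell^{n-3}\sqrt{D\ell^{3-n}}\int_I\psi(H)|V|\,d\mu\ls\ell^{n-3}\sqrt{D\ell^{3-n}}\sqrt{D\ell^{3-n}}=D.\qedhere
\]
\end{proof}

We now replace the leading drops by exact equilibria. Let $\zeta(\beta):=\min\{1,(2-\beta/M)_+\}$. At quiet times we put
\[
 R_I(\mu):=\zeta(\beta)\Big\{Y_I+\ell\xi\Big(\frac{\mu-\alpha}{\ell^2}\Big)-X(\mu)\Big\}{\bf 1}_I(\mu)
 \qquad\mbox{and}\qquad \wh X:=X+\sum_IR_I,
\]
where $R_I:=0$ if $\beta\ge2M$. By (\ref{dev}),
\begin{equation}\label{hat}
 |\wh X-X|\ls\sqrt M.
\end{equation}

To compare two times $s$ and $t$, given in either order, we write
\[
 \Delta X:=X(t)-X(s),\qquad\cD:=\Big|\int_s^tD\Big|,\qquad\Lambda_A:=\Big|\int_s^t\sqrt{D_A}\Big|,\qquad\Lambda:=\Lambda_{[0,m]}.
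\]
We first show that a thin portion of the liquid cannot thicken cheaply.

\begin{lem}\label{low}
There exists $C_1>0$ with the following property. Let $s$ and $t$ be admissible, and let $A\subset[0,m]$ be a compact interval of length $b^2>0$. If $H(\cdot,s)\le2b$ on $A$ and $b\ge C_1\big(\cD+\Lambda_A^{2/(5-n)}\big)$, then
\[
 \inf_AH(\cdot,t)\le4b\qquad\mbox{and}\qquad\|\Delta X\|_{L^2(A)}\ls b^{\frac{n-1}2}\Lambda_A+b\cD.
\]
\end{lem}
\begin{proof}
Let $A^-$ and $A^+$ be the left and right halves of $A$, and let $\omega_A(\tau):=\int_{A^+}X(\tau)-\int_{A^-}X(\tau)$. This is continuous in $\tau$ by Lemma \ref{lag}. Writing $\omega_A=\int_{A^-}\big(X(\mu+\frac{b^2}2)-X(\mu)\big)d\mu$ and using (\ref{XH}) and the monotonicity of $X$, we see that
\begin{equation}\label{om}
 \omega_A\ge\frac{b^3}8\quad\mbox{if $H\le2b$ on $A$},\qquad\quad \omega_A\le\frac{b^3}{16}\quad\mbox{if $H\ge4b$ on $A$}.
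\end{equation}
Let $\tau$ move from $s$ to $t$. As long as $\omega_A>b^3/16$ we have $\inf_AH\le4b$, so that (\ref{vel1}) gives
\[
 \|X(\tau)-X(s)\|_{L^2(A)}\le C\big(b^{\frac{n-1}2}\Lambda_A+b\cD\big)\le\frac{b^2}{32}
\]
if $C_1$ is large. But then $\omega_A(\tau)\ge3b^3/32$. Hence these inequalities persist up to $\tau=t$.
\end{proof}

As a consequence, a drop can be recognized at another quiet time unless the dissipation in between is comparable to its size. For a drop $I$ of mass $\ell^2$ at either of the times $s$ and $t$, let
\[
 \kappa_I:=\cD+\ell^{\frac{n-3}2}\Lambda_I.
\]

\begin{lem}\label{match}
There exists $c_1>0$ with the following property. Let $s$ and $t$ be quiet, and let $I=(\alpha,\beta)$ be a drop of mass $\ell^2$ at time $s$ with $\beta\le3M$ and $\kappa_I\le c_1\ell$. Then there is a drop $\wt I=(\wt\alpha,\wt\beta)$ of mass $\wt\ell^{\,2}$ at time $t$ such that
\begin{equation}\label{m1}
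 \eps:=\max\{|\wt\alpha-\alpha|,|\wt\beta-\beta|\}\le\min\Big\{\frac{\ell^2}8\,,\,C\ell\kappa_I\Big\}.
\end{equation}
The function $e(\theta):=X(\wt\alpha+\theta\wt\ell^{\,2},t)-X(\alpha+\theta\ell^2,s)$ satisfies
\begin{equation}\label{m2}
 \int_{(0,\eta)\cup(1-\eta,1)}w_\ell|e|\,d\theta\ls\eta^{\frac{3-n}4}\kappa_I\qquad\mbox{for all }\eta\in(0,\tfrac12].
\end{equation}
Moreover,
\begin{equation}\label{m3}
 \Big|Y_{\wt I}-Y_I-\int_0^1w_\ell e\Big|\ls\frac\eps\ell,\qquad
 \Big\|R_{\wt I}-R_I-\zeta(\beta)\big(Y_{\wt I}-Y_I-\Delta X\big){\bf 1}_{I\cap\wt I}\Big\|_{L^1}\ls\ell\eps,
\end{equation}
and
\begin{equation}\label{m4}
 \|R_{\wt I}-R_I\|_{L^1}\ls\ell^2\kappa_I.
\end{equation}
\end{lem}
\begin{proof}
Write $\kappa:=\kappa_I$. We may assume that $\kappa>0$, since otherwise $X(t)=X(s)$. Let
\[
 b:=2C_1\ell\,(\kappa/\ell)^{\frac2{5-n}}.
\]
As $\frac12\le\frac2{5-n}<1$ and $\kappa\le\ell$, we have $b\ge C_1(\cD+\Lambda_I^{2/(5-n)})$ and $b^2\ls\ell\kappa$. Also $b/\ell$ is small if $c_1$ is small. By (\ref{G}), Lemma \ref{low} applies to each subinterval of $\overline I$ which has length at least $b^2$ and an endpoint in $Z(s)$. With $s$ and $t$ interchanged, it applies to those with an endpoint in $Z(t)$.

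{\em Step 1: The endpoints.} Applied to $[\alpha,\alpha+b^2]$ and $[\beta-b^2,\beta]$, Lemma \ref{low} and (\ref{G}) show that $\alpha$ and $\beta$ have distance at most $C_2b^2$ from $Z(t)$, with some $C_2\ge1$. Conversely, let $\mu\in Z(t)\cap I$. Using a subinterval of $\overline I$ of length $b^2$ with endpoint $\mu$, we find in the same way that $\mu$ has distance at most $C_2b^2$ from $\{\alpha,\beta\}$. We take $c_1$ so small that $C_2b^2\le\ell^2/8$. Then the midpoint of $I$ lies in a drop $\wt I$ at time $t$, and $\eps\le C_2b^2$. This proves (\ref{m1}), and also shows that $\wt I\subset A_M$.

{\em Step 2: Proof of (\ref{m2}).} By symmetry we only consider the left end. Let $\theta_0:=2C_2b^2/\ell^2\le\frac14$, so that $\kappa\simeq\ell\theta_0^{(5-n)/4}$. For $\eta\in[\theta_0,\frac14]$, Lemma \ref{low} on $[\alpha,\alpha+2\eta\ell^2]$ gives
\begin{equation}\label{m5}
 \Big(\int_0^{2\eta}|\Delta X(\alpha+\theta\ell^2)|^2d\theta\Big)^{1/2}
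 \ls\eta^{\frac{n-1}4}\ell^{\frac{n-3}2}\Lambda_I+\eta^{\frac12}\cD\le\eta^{\frac{n-1}4}\kappa.
\end{equation}
For $\theta\in[\theta_0,\frac12]$, the points $\alpha+\theta\ell^2$ and $\wt\alpha+\theta\wt\ell^{\,2}$ differ by at most $\eps$. Both lie in $\wt I$, at distance at least $\theta\ell^2/2$ from its ends. By (\ref{XH}) and (\ref{G}), therefore,
\begin{equation}\label{m6}
 |e(\theta)-\Delta X(\alpha+\theta\ell^2)|\ls\frac\eps{\ell\sqrt\theta}\ls\frac{\ell\theta_0}{\sqrt\theta}\ls\theta^{\frac{n-3}4}\kappa.
\end{equation}
Combining these two estimates, we obtain
\begin{equation}\label{m7}
 \int_\eta^{2\eta}|e|\,d\theta\ls\eta^{\frac{n+1}4}\kappa
\end{equation}
for $\eta\in[\theta_0,\frac14]$. Again by (\ref{XH}) and (\ref{G}), the oscillation of $e$ on $(0,2\theta_0)$ is at most $C\ell\sqrt{\theta_0}\simeq\theta_0^{(n-3)/4}\kappa$. Together with (\ref{m7}) for $\eta=\theta_0$, this gives $|e|\ls\theta_0^{(n-3)/4}\kappa$ on $(0,2\theta_0)$. So (\ref{m7}) holds for all $\eta\in(0,\frac14]$. By (\ref{w}), $\int_\eta^{2\eta}w_\ell|e|\ls\eta^{(3-n)/4}\kappa$, and a dyadic summation yields (\ref{m2}).

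{\em Step 3: The remaining estimates.} We have
\[
 Y_{\wt I}-Y_I-\int_0^1w_\ell e=\int_0^1(w_{\wt\ell}-w_\ell)\big(X(\wt\alpha+\theta\wt\ell^{\,2},t)-Y_{\wt I}\big)d\theta.
\]
Since $|\wt\ell-\ell|\ls\eps/\ell$, the first part of (\ref{m3}) follows from (\ref{w}) and (\ref{dev}).

The second part collects three errors, each of order $\ell\eps$. First, $|R_I|+|R_{\wt I}|\ls\ell$, and the symmetric difference of $I$ and $\wt I$ has measure at most $2\eps$. Second, $|\zeta(\wt\beta)-\zeta(\beta)|\le\eps/M\ls\eps/\ell^2$. Third, on $I\cap\wt I$ the arguments of $\xi$ in $R_I$ and $R_{\wt I}$ differ by at most $C\eps/\ell^2$. As $\xi$ is monotone and bounded, this implies
\[
 \int_{I\cap\wt I}\Big|\wt\ell\,\xi\Big(\frac{\mu-\wt\alpha}{\wt\ell^{\,2}}\Big)-\ell\,\xi\Big(\frac{\mu-\alpha}{\ell^2}\Big)\Big|d\mu\ls\ell\eps.
\]
Finally, (\ref{m5}) with $\eta=\frac14$ and its counterpart at the right end give $\|\Delta X\|_{L^1(I)}\ls\ell^2\kappa$. Hence (\ref{m4}) follows from (\ref{m1})--(\ref{m3}).
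\end{proof}

Drops which cannot be recognized in this way are so small that they can be estimated directly. Thus $\wh X$ obeys the same bound as $X$ does in (\ref{vel2}).

\begin{lem}\label{lip}
If $s<t$ are quiet, then $\ \|\wh X(t)-\wh X(s)\|_{L^1(A_M)}\ls M\int_s^t\Gamma_M$.
\end{lem}
\begin{proof}
Call a drop at time $s$ and a drop at time $t$ {\em partners} if one of them arises from the other through Lemma \ref{match}, possibly with $s$ and $t$ interchanged. Partners have comparable masses and contain each other's midpoints. In particular, each drop has at most one partner.

We write $\wh X(t)-\wh X(s)-\Delta X$ as a sum of {\em terms}: one term $R_{\wt I}-R_I$ for each pair of partners, and one term $\pm R_I$ for each drop without partner. If $I$ has no partner and $R_I\not\equiv0$, then $\kappa_I>c_1\ell$, whence $\|R_I\|_{L^1}\ls\ell^3\ls\ell^2\kappa_I$. By (\ref{m4}), every term is therefore bounded in $L^1$ by $C\ell^2\kappa_I$ for one of its drops $I$.

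For disjoint drops $I_j$ of masses $\ell_j^2$, the Cauchy--Schwarz inequality and $\sum_jD_{I_j}\le D$ give
\[
 \sum_j\ell_j^{\frac{n+1}2}\Lambda_{I_j}\le\Big(\sum_j\ell_j^{n+1}\Big)^{\frac12}\Lambda\le\Big(\sum_j\ell_j^2\Big)^{\frac{n+1}4}\Lambda,
\]
because $n\ge1$. Thus any collection of terms whose drops have total mass at most $\sigma$ satisfies
\begin{equation}\label{sum}
 \sum\|\mbox{term}\|_{L^1}\ls\sigma\cD+\sigma^{\frac{n+1}4}\Lambda.
\end{equation}
For the collection of all nonzero terms we have $\sigma\ls M$. Adding (\ref{vel2}) completes the proof.
\end{proof}

At the infinitesimal level, Lemma \ref{drift} removes the contribution of $\sqrt D$ from this estimate. We write
\[
 \beta_*(s):=\max\big(Z(s)\cap[0,M]\big).
\]

\begin{lem}\label{der}
For almost every quiet time $s$,
\[
 \limsup_{t\searrow s,\ t\ {\rm quiet}}\frac{\|\wh X(t)-\wh X(s)\|_{L^1((0,\beta_*(s)))}}{t-s}\ls MD(s).
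\]
\end{lem}
\begin{proof}
For almost every quiet $s$ we have, as $\tau:=t-s\searrow0$,
\begin{equation}\label{leb}
 \Delta X=\tau V(s)+o(\tau)\quad\mbox{in }L^2((0,m)),\qquad\mbox{and}\qquad\cD+\Lambda=O(\tau).
\end{equation}
We fix such an $s$ and consider quiet $t$ only. The Landau symbols may depend on $s$ and $M$.

{\em Step 1: The set $Z$ moves by $o(\tau)$.} Let $\mu\le3M$ belong to one of the sets $Z(s)$ and $Z(t)$. Let $d$ be the minimum of $M$ and the distance of $\mu$ from the other set, and suppose that $d>0$. Put $b^2:=cd$ with a small constant $c$, and $A:=[\mu,\mu+b^2]\subset A_M$. By (\ref{G}), $H\le2b$ on $A$ at one of the two times and $H\ge4b$ on $A$ at the other. Hence (\ref{om}) and (\ref{leb}) give
\[
 \frac{cd}{16}\le\|\Delta X\|_{L^2(A)}\le\tau\|V(s)\|_{L^2(A)}+o(\tau).
\]
It follows that $|A|=O(\tau)$, and then that $d=o(\tau)$, uniformly in $\mu$.

{\em Step 2: A single drop.} Let $I=(\alpha,\beta)$ be a drop at time $s$ with $\beta\le3M$. Then $\kappa_I=O(\tau)$, so $I$ has a partner $\wt I$ for small $\tau$. By Step 1, $\eps=o(\tau)$ in (\ref{m1}). For fixed $\eta\in(0,\frac12)$, the first inequality in (\ref{m6}) and its counterpart at the right end show that $e(\theta)=\tau V(\alpha+\theta\ell^2,s)+o(\tau)$ in $L^2((\eta,1-\eta))$. We use (\ref{m2}) and (\ref{m3}), let $\tau\searrow0$ and then $\eta\searrow0$, and obtain from Lemma \ref{drift} that
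\begin{equation}\label{dY}
 \lim_{\tau\searrow0}\frac{|Y_{\wt I}-Y_I|}\tau=\Big|\int_0^1w_\ell(\theta)V(\alpha+\theta\ell^2,s)\,d\theta\Big|\ls D(s).
\end{equation}

{\em Step 3: Summation.} Given $\sigma\in(0,1)$, choose a finite family $\mathcal F$ of drops at time $s$ which meet $[0,2M]$ and cover $[0,\min\{2M,m\}]$ up to a set of measure $\sigma$. Step 2 applies to its members with $\beta\le3M$. There is at most one further member $(\alpha,\beta)$. By Step 1, the interval $(\alpha+o(\tau),3M-o(\tau))$ then lies in a single drop at time $t$, and $R$ vanishes for both of these drops.

Apart from the pairs formed by members of $\mathcal F$, the nonzero terms in the proof of Lemma \ref{lip} thus involve a total mass of at most $C\sigma+o(1)$. By (\ref{sum}) they contribute $\sqrt\sigma\,O(\tau)$, with an implied constant independent of $\sigma$.

To the pairs formed by members of $\mathcal F$ we apply (\ref{m3}). Such a member is either disjoint from $(0,\beta_*(s))$, or satisfies $\beta\le M$ and hence $\zeta(\beta)=1$. In the latter case $\Delta X$ cancels on $I\cap\wt I$. The rest of $(0,\beta_*(s))$ has measure at most $\sigma+o(1)$, so there $\Delta X$ also contributes $\sqrt\sigma\,O(\tau)$. Altogether,
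\[
 \|\wh X(t)-\wh X(s)\|_{L^1((0,\beta_*(s)))}\le\sum_{I\in\mathcal F,\ \beta\le M}|I|\,|Y_{\wt I}-Y_I|+\sqrt\sigma\,O(\tau)+o(\tau).
\]
The claim follows from (\ref{dY}) on letting $\tau\searrow0$ and then $\sigma\searrow0$.
\end{proof}

Although the set of quiet times is merely measurable, such information can be integrated.

\begin{lem}\label{int}
Let $Q$ be the set of quiet times in a compact subinterval of $[0,T)$, and let $\varphi:Q\to\R$ satisfy
$|\varphi(t)-\varphi(s)|\le\|\wh X(t)-\wh X(s)\|_{L^1(A_M)}$ for all $s,t\in Q$. Suppose that
\[
 \limsup_{Q\ni t\searrow s}\frac{|\varphi(t)-\varphi(s)|}{t-s}\ls MD(s)\qquad\mbox{for a.e. } s\in Q.
\]
Then $|\varphi(t)-\varphi(s)|\ls M\int_s^tD$ for all $s<t$ in $Q$.
\end{lem}
\begin{proof}
With the constant $C$ from Lemma \ref{lip}, the function $\overline\varphi(t):=\inf_{s\in Q}\{\varphi(s)+CM|\int_s^t\Gamma_M|\}$ is an absolutely continuous extension of $\varphi$ with $|\overline\varphi'|\ls M\Gamma_M$. Almost everywhere outside $Q$, (\ref{loud}) gives $|\overline\varphi'|\ls MD$. At almost every point of $Q$ the derivative can be computed along $Q$, so the same bound holds by assumption.
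\end{proof}

\section{Propagation of the support. Proof of Theorem \ref{theo1} and Proposition \ref{prop}}
We now return to the original variables and consider
\[
 N(y,t):=\int_\R(y-x)_+h(x,t)\,dx=\int_0^m\big(y-X(\mu,t)\big)_+d\mu.
\]
By Lemma \ref{lag}, $N$ is continuous, and $N(y,t)\to0$ as $y\to-\infty$ locally uniformly in $t$. It is convex in $y$, with $N_y=\cM$. The previous section yields the following estimate, in which the length of the time interval does not appear.

\begin{lem}\label{key}
There exist $k_0>0$ and $C_3>0$ with the following property. If $y\in\R$, $M>0$ and $0\le t_0<t_1<T$ are such that
\begin{equation}\label{k1}
 \cM(y+k_0\sqrt M,t)\le M\qquad\mbox{for all } t\in[t_0,t_1],
\end{equation}
then
\[
 |N(y,t_1)-N(y,t_0)|\le C_3M\Big(\sqrt M+\int_{t_0}^{t_1}D\Big).
\]
\end{lem}
\begin{proof}
By (\ref{k1}), $X(\mu,t)\ge y+k_0\sqrt M$ for $\mu>M$. In particular $N(y,t)=\int_{A_M}(y-X)_+$ on $[t_0,t_1]$. Let $Q$ be the set of quiet times in $[t_0,t_1]$, and let $\varphi(t):=\int_{A_M}(y-\wh X(t))_+$ for $t\in Q$.

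Let $s\in Q$. If $\beta_*(s)<M<m$, then $(\beta_*(s),M]$ lies in one drop, and by (\ref{XH}) and (\ref{G}) the oscillation of $X(s)$ on it is at most $C\sqrt M$. In all cases we thus have $X(\mu,s)\ge y+(k_0-C)\sqrt M$ for $\mu\in(\beta_*(s),m)$. For large $k_0$, (\ref{hat}) shows that for these $\mu$ and all $t\in Q$,
\[
 \big(y-\wh X(\mu,t)\big)_+\le\big(|\Delta X(\mu)|-\sqrt M\big)_+\le\frac{|\Delta X(\mu)|^2}{\sqrt M}.
\]
By (\ref{leb}), the integral of the right-hand side is $O((t-s)^2)$ for a.e.~$s\in Q$. Together with Lemma \ref{der}, this verifies the hypotheses of Lemma \ref{int}. Since $|\varphi-N(y,\cdot)|\ls M^{3/2}$ on $Q$ by (\ref{hat}), the asserted estimate holds between any two times in $Q$.

On $[t_0,\inf Q]$ and $[\sup Q,t_1]$, or on all of $[t_0,t_1]$ if $Q=\emptyset$, it follows from (\ref{vel2}) and (\ref{loud}). As $N$ is continuous, the proof is complete.
\end{proof}

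This estimate is strong enough to allow comparison with a travelling cubic barrier.

\begin{lem}\label{bar}
Let $y_0\le y_-$, $t_1\in(0,T)$ and $N_0:=\max_{t\in[0,t_1]}N(y_0,t)$. Then
\[
 h(x,t_1)=0\qquad\mbox{for all } x\le y_0-C\big(N_0^{1/3}+S(t_1)\big).
\]
\end{lem}
\begin{proof}
We may assume that $N_0>0$. We fix $a>0$ and $B>0$ such that
\begin{equation}\label{aB}
 27ak_0^2\le1\qquad\mbox{and}\qquad27C_3\Big(\sqrt{27a}+\frac1{2B}\Big)<\frac78,
\end{equation}
and put $r:=(N_0/a)^{1/3}$ and $\Psi(t):=y_0-3r-BS(t)$. It suffices to show that for each $\eps>0$,
\begin{equation}\label{b1}
 N(y,t)<\eps+a\big(y-\Psi(t)\big)_+^3\qquad\mbox{for all $y\le y_0$ and } t\in[0,t_1].
\end{equation}
This holds at $t=0$, and for all sufficiently negative $y$. If it fails, there is a first time $t_*>0$ at which equality holds at some $y_*\le y_0$. Let $d:=y_*-\Psi(t_*)$.

If $d\le0$, then $y_*<y_0$, and differentiation in $y$ gives $\cM(y_*,t_*)=0$. This contradicts $N(y_*,t_*)=\eps$. So $d>0$. Moreover $ad^3\le N_0$, whence $d\le r$ and $y_*+2d\le y_0$.

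Choose $s\in[0,t_*)$ with $\Psi(s)=\Psi(t_*)+\frac d2$ if this is possible, and $s:=0$ otherwise. In both cases
\[
 N(y_*,s)\le\eps+\frac{ad^3}8\qquad\mbox{and}\qquad\int_s^{t_*}D\le\frac d{2B}.
\]
Let $t_0$ be the last time in $[s,t_*]$ with $N(y_*,t_0)\le\eps+\frac{ad^3}8$. For $t\in[t_0,t_*]$ we then have $N(y_*,t)\ge\eps$. By the choice of $t_*$ and the monotonicity of $\Psi$, we also have $N(y_*+2d,t)\le\eps+27ad^3$. Therefore
\[
 \cM(y_*+d,t)\le\frac{N(y_*+2d,t)-N(y_*,t)}d\le M:=27ad^2\qquad\mbox{for all } t\in[t_0,t_*].
\]
Since $k_0\sqrt M\le d$, Lemma \ref{key} gives
\[
 \frac78ad^3\le N(y_*,t_*)-N(y_*,t_0)\le27C_3ad^3\Big(\sqrt{27a}+\frac1{2B}\Big).
\]
This contradicts (\ref{aB}) and proves (\ref{b1}).
\end{proof}

Two different bounds for $N_0$ now give the two parts of (\ref{rho}).

\begin{proof}[Proof of Theorem \ref{theo1}]
By reflection it is enough to consider the left end of the support, and we may assume that $y_-=0$. We fix $t_1\in(0,T)$ and write $S:=S(t_1)$. If $S=0$, then $h(\cdot,t_1)=h_0$, so let $S>0$.

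With $M=m$, condition (\ref{k1}) always holds. Lemma \ref{key} thus gives $N(0,t)\ls m(\sqrt m+S)$ for $t\le t_1$. By Lemma \ref{bar}, $h(x,t_1)=0$ for $x\le-C(\sqrt m+S)$.

Next, let $M:=(t_1S)^{2/(5-n)}$. Then $\int_0^{t_1}\Gamma_M\le S+M^{(n-3)/4}\sqrt{t_1S}=S+\sqrt M$. Since $X(\cdot,0)\ge0$, (\ref{vel2}) shows that
\[
 \int_{A_M}\big(-X(\mu,t)\big)_+d\mu\le M\rho\quad\mbox{for all } t\le t_1,\qquad\mbox{where }\rho:=C(S+\sqrt M).
\]
By monotonicity, $X(\mu,t)\ge-\rho$ whenever $\mu\ge M$. Hence $N(-\rho,t)\le M\rho\ls(S+\sqrt M)^3$. Lemma \ref{bar} with $y_0=-\rho$ now yields $h(x,t_1)=0$ for $x\le-C(S+\sqrt M)$.
\end{proof}

When the two contact angles of a drop differ, (\ref{force}) fails and the drop can propel itself. Travelling waves of thin-film equations were studied in \cite{BKO}; we construct the ones we need directly.

\begin{proof}[Proof of Proposition \ref{prop}]
We may assume that $\sigma\le\frac14$. Let $q_0(x):=\frac12(1-x^2)$ and
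\[
 \mathcal B:=\big\{q\in C^1([-1,1])\ \big|\ q(\pm1)=0,\ \|q'-q_0'\|_{L^\infty}\le\sigma\big\}.
\]
For $q,\wt q\in\mathcal B$ we have $|q-\wt q|\le2\|q'-\wt q\,'\|_{L^\infty}\,q_0$, and in particular $\frac12q_0\le q\le\frac32q_0$.

For $F\in C^0((-1,1))$ with $q_0^{n-1}F$ bounded, let $u=\mathcal GF$ solve $u'''=F$ with $u(\pm1)=0$ and $u''(0)=0$. Since $n<3$, we have $u''\in L^1((-1,1))$ and $\|\mathcal GF\|_{C^1}\ls\sup q_0^{n-1}|F|$. Hence there is $\lambda_0=\lambda_0(n,\sigma)>0$ such that for each $\lambda\in(0,\lambda_0]$, the map $q\mapsto q_0+\lambda\mathcal G(q^{1-n})$ is a contraction of $\mathcal B$. Its fixed point satisfies $q_\lambda^{n-1}q_\lambda'''=\lambda$. We extend $q_\lambda$ by zero.

For $j\ge1$ let $\ell_j:=c2^{-j}$ and $\lambda_j:=j\ell_j^{3-n}$, where $c\in(0,\frac13)$ is so small that $\lambda_j\le\lambda_0$ for all $j$. Define
\[
 h(x,t):=\sum_{j\ge1}\ell_j\,q_{\lambda_j}\Big(\frac{x+2^{-j}-jt}{\ell_j}\Big).
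\]
The series converges uniformly, and its summands have disjoint supports for all $t\ge0$. On the $j$-th of them $J=jh$, so (iii) holds. Furthermore $E\ls\sum_j\ell_j<\infty$ and $D\ls\sum_jj^2\ell_j^{3-n}<\infty$. The statements on the contact slopes and on the supports are clear from the construction.
\end{proof}

\section{Large time behavior. Proof of Theorem \ref{theo2}}
We now take $M=m$ in Section 3. Then $A_M=[0,m]$ and $\beta_*\equiv m$, and every drop is replaced by an equilibrium. The resulting configuration has bounded variation in time.

\begin{lem}\label{conv}
Under the assumptions of Theorem \ref{theo2}, $X(t)$ converges in $L^1((0,m))$ as $t\to\infty$.
\end{lem}
\begin{proof}
For a fixed quiet time $s$, Lemma \ref{der} shows that Lemma \ref{int} applies to $\varphi(t):=\|\wh X(t)-\wh X(s)\|_{L^1((0,m))}$. Hence
\begin{equation}\label{BV}
 \|\wh X(t)-\wh X(s)\|_{L^1((0,m))}\ls m\int_s^tD\qquad\mbox{for all quiet } s<t.
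\end{equation}
For each $t>0$ we choose an admissible $t'\in[t,t+1]$ with $D(t')\le\int_t^{t+1}D$. Then $D(t')\to0$ as $t\to\infty$, and in particular $t'$ is quiet for large $t$. By (\ref{BV}), $\wh X(t')$ converges in $L^1((0,m))$. Finally, $\|\wh X(t')-X(t')\|_{L^\infty}\to0$ by (\ref{dev}), and $\|X(t')-X(t)\|_{L^1}\to0$ by (\ref{vel2}).
\end{proof}

It remains to improve the mode of convergence and to identify the limit.

\begin{proof}[Proof of Theorem \ref{theo2}]
By Theorem \ref{theo1}, all supports lie in one bounded interval. The bound on $E$ and the continuity of $h$ show that $(h(\cdot,t))_{t\ge0}$ is bounded in $H^1(\R)$. This family is therefore relatively compact with respect to uniform convergence. By Lemma \ref{conv}, the measures $h(x,t)dx$ converge weakly. Hence $h(\cdot,t)$ converges uniformly to some continuous $h_\infty\ge0$.

Choose quiet times $t_k\to\infty$ with $D(t_k)\to0$, and let $x_0$ be such that $h_\infty(x_0)>0$. For large $k$, the point $x_0$ belongs to a component of $P(t_k)$. Its mass $\ell_k^2$ is bounded away from zero by (\ref{close}), and its center $Y_k$ is bounded. Along a subsequence, $\ell_k\to\ell>0$ and $Y_k\to Y$. By (\ref{close}), (\ref{dev}) and uniform convergence,
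\[
 h_\infty\big(Y+\ell\xi(\theta)\big)=\ell g(\theta)\quad\mbox{for all }\theta\in[0,1],\qquad\mbox{and}\qquad x_0\in Y+\ell\xi([0,1]).
\]
With $r:=\ell\sqrt{3/2}$, the component of $\{h_\infty>0\}$ which contains $x_0$ is thus $(Y-r,Y+r)$, and on it $h_\infty(x)=(r^2-(x-Y)^2)/(2r)$. Since $x_0$ was arbitrary, $h_\infty$ has the asserted form.
\end{proof}

\end{document}
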